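# In-Plane and Out-of-Plane Damping in the Dielectric Function of Layered Metals

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive the $q$- and $\omega$-dependent dielectric function of a stack of coupled layers, with impurity and boson scattering included in the conserving ladder approximation. The formula has independent in-plane and out-of-plane relaxation rates. It holds for every perpendicular wavevector and every ratio of hopping to damping. For impurities it solves the ladder equation exactly. For inelastic scattering we prove an error bound that does not depend on the wavevector, the coupling strength or the Fermi surface. The relative error is below $1/9$ at every Matsubara frequency, for any boson spectrum. For a marginal Fermi liquid at $T=0$, well below the boson cutoff, the loss function is correct to 3% at each real frequency. We also find the conditions under which the $c$-axis and acoustic plasmons are overdamped.

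The charge response of the cuprates is anisotropic in two ways. The $c$-axis conductivity carries little spectral weight, and this weight is spread over a much wider frequency range than in the planes. The layered electron gas [1] has no $c$-axis weight at all. Van der Marel and Kim [2] therefore added interlayer hopping, following Grecu [3], and calculated the dielectric function of this coupled layered electron gas (CLEG) without damping. Their optical data required two scattering rates differing by a factor of more than 50. To describe this they proposed adding an incoherent $c$-axis term to an in-plane plasma pole. They left the derivation open, both for impurities and for damping of many-body origin.

The acoustic plasmons have since been observed by resonant X-ray scattering [4]. They are usually analyzed with a constant broadening [5], and retardation has been included for the clean system [6]. Recently Röder *et al.* [7] inserted a marginal Fermi liquid (MFL) self-energy [8] into the Lindhard function. They note that this is phenomenological, and that a conserving treatment requires the density vertex. To our knowledge the existing theory is incomplete in two respects:

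(1) Mermin's formula [9] conserves charge, but has only one relaxation rate. Microscopic treatments of scattering in layered metals [10,11] concentrate on long wavelengths.

(2) For inelastic scattering the vertex obeys an integral equation in both energy and momentum. Wang and Chowdhury [12] solved it numerically for two-dimensional models, using Padé continuation, and gave an approximate small-$q$ form. One can instead put a frequency-dependent rate, such as Allen's [13], into Mermin's formula [14]. We know of no bound on the resulting error.

We address the first point with Eq. (10), and the second with Eqs. (12)–(14).

Let the layers be a distance $l_c$ apart, with dispersion ($\hbar=k_B=1$)

$$E=\xi_{\vec k}+2t_\phi\cos\theta ,\qquad \theta=k_\perp l_c .$$

Here $\phi$ labels the points of an inversion-symmetric Fermi line, with velocity $\vec v_\phi$ and hopping $t_\phi=t_{\phi+\pi}$. We write $x=(\phi,\theta)$. Brackets denote normalized averages, weighted with the density of states. In units of the background constant $\epsilon_\infty$ the dielectric function is

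$$\epsilon=1+Fp,\qquad F=\frac{2\pi e^2\nu}{\epsilon_\infty q_\parallel}\,\frac{\sinh q_\parallel l_c}{\cosh q_\parallel l_c-\cos q_\perp l_c},\tag{1}$$

where $\nu$ is the density of states per layer and $\nu p$ is the irreducible polarizability.

The electrons scatter from impurities and from bosons in equilibrium. Scatterers in different layers are independent. Each type $\alpha$ then has a coupling $g_\alpha(\phi,\phi')\ge0$ that does not depend on $\theta,\theta'$. The coupling is symmetric and invariant under inversion. A boson with spectrum $B_\alpha(y)=-B_\alpha(-y)$, non-negative for $y>0$, has the propagator

$$\lambda_\alpha(\Omega)=\int_0^\infty\frac{2yB_\alpha(y)\,dy}{y^2+\Omega^2},\tag{2}$$

with $\lambda_\alpha(0)$ finite at $T>0$. For impurities $\lambda_\alpha=\delta_{\Omega,0}/2\pi T$.

We use the self-consistent Born self-energy with the corresponding ladder vertex, in the quasiclassical limit [15]. Thus $T$, $\omega$, $t$, $v_Fq_\parallel$ and the scattering rates are small compared with the Fermi energy, and the couplings are taken on the Fermi line. The ratios of these small energies are arbitrary, and so is $q_\perp$. The word "exact" below refers to this theory.

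Integration over $\xi$ removes $t$ from the self-energy. At the fermion frequencies $u_n=(2n+1)\pi T$,

$$\Sigma(\phi,iu_n)=-i\pi T\sum_{\alpha,n'}\langle g_\alpha\rangle_{\phi'}\,\lambda_\alpha(u_n-u_{n'})\,\mathrm{sgn}\,u_{n'}.\tag{3}$$

The energy of a particle-hole pair is

$$X=\vec v_\phi\cdot\vec q_\parallel-b_\phi\sin\theta,\qquad b_\phi=4t_\phi\sin(q_\perp l_c/2).$$

At an external frequency $\Omega=2\pi Tm>0$, the $\xi$-integral of two Green's functions is $2\pi/(Z+iX)$ for the $m$ frequencies $-\Omega<u_n<0$. It vanishes for the others. By Eq. (3),

$$Z=\Omega+2\pi T\sum_\alpha\sum_{-\Omega<u_{n'}<0}\langle g_\alpha\rangle_{\phi'}\lambda_\alpha(u_n-u_{n'}).$$

The same kernel forms the rung of the ladder. Let $h$ be the density vertex divided by $Z+iX$. The ladder equation becomes

$$Ah\equiv(\Omega+iX+L)h=1,\qquad p=1-\Omega\langle h\rangle,\tag{4}$$

$$(Lh)(x,u)=\sum_\alpha\big\langle g_\alpha(\phi,\phi')\,k_\alpha(u,u')\,[h(x,u)-h(x',u')]\big\rangle_{x'u'}.\tag{5}$$

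Here $u$ runs over the $m$ frequencies with equal weights, and $k_\alpha=\Omega\lambda_\alpha(u-u')$. The 1 in $p$ is the usual static contribution of states far from the Fermi level. Charge conservation is expressed by $L1=0$.

To reach real frequencies, $\Omega=-i\omega$ with $\omega>0$, one writes the sum over $u'$ as a contour integral around the strip containing these frequencies [15]. Equations (4) and (5) keep their form. Now $u$ is a real energy with weight $w(u)=[f(u)-f(u+\omega)]/\omega$, where $f$ is the Fermi function. The cut of $\lambda$ and the two edges of the strip give

$$w(u')\,\mathrm{Re}\,k=\pi B(u'-u)\Big[\coth\frac{u'-u}{2T}-\frac12\tanh\frac{u'}{2T}-\frac12\tanh\frac{u'+\omega}{2T}\Big],$$

$$\mathrm{Im}\,k=-\omega\,\mathcal P\!\int_{-\infty}^\infty\frac{B(y)\,dy}{y-u'+u}.\tag{6}$$

The addition formulas turn the real part into

$$\mathrm{Re}\,k=\frac{\pi\omega B(u-u')}{\sinh\frac{u-u'}{2T}}\;\frac{\cosh\frac{u+u'+\omega}{2T}+\cosh\frac{u-u'}{2T}\cosh\frac{\omega}{2T}}{\sinh\frac{\omega}{2T}}.\tag{7}$$

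On both axes, therefore, $k$ is symmetric and $\mathrm{Re}\,k\ge0$. For impurities $k$ is the unit operator. On the real axis we assume that some isotropic scattering is present, so that Eq. (4) is regular.

Let us now construct the dielectric function. We define

$$z_\alpha(u)=\langle k_\alpha(u,u')\rangle_{u'},\qquad M_\alpha=\langle z_\alpha\rangle_u .\tag{8}$$

Per unit coupling, $z_\alpha$ is the sum of the particle and hole relaxation rates, including energy shifts, and $M_\alpha$ is Allen's memory function [13]. Let $h_0(x)$ be independent of $u$ and solve the $u$-average of Eq. (4):

$$\Big(\Omega+iX+\sum_\alpha M_\alpha\ell_\alpha\Big)h_0=1,\qquad (\ell_\alpha h_0)(x)=\langle g_\alpha[h_0(x)-h_0(x')]\rangle_{x'}.$$

We put $p_0=1-\Omega\langle h_0\rangle$ and $\epsilon_0=1+Fp_0$. For impurities $z_\alpha=1$, so that $h_0=h$.

The in-scattering term does not depend on $\theta$. We can thus solve for the $\theta$-dependence and average, using $\langle(\zeta-ib\sin\theta)^{-1}\rangle_\theta=(\zeta^2+b^2)^{-1/2}$ for $\mathrm{Re}\,\zeta>0$. For $\bar h=\langle h_0\rangle_\theta$ this gives

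$$\sqrt{\zeta_\phi^2+b_\phi^2}\;\bar h(\phi)=1+\sum_\alpha M_\alpha\langle g_\alpha\bar h(\phi')\rangle_{\phi'},\tag{9}$$

where $\zeta_\phi=\Omega+i\vec v_\phi\cdot\vec q_\parallel+\sum_\alpha M_\alpha\langle g_\alpha\rangle_{\phi'}$. This is a single-layer equation that contains the hopping to all orders.

Two independent rates arise when isotropic scattering is combined with forward scattering. The latter destroys the phase between layers without relaxing the in-plane current, a distinction familiar from transport theory [16]. We idealize it as a delta function of $\phi-\phi'$. Let $\Gamma_{ab}$ be the sum of $M_\alpha\langle g_\alpha\rangle$ over the isotropic scatterers, and $\Gamma_c$ the sum over all of them. The right side of Eq. (9) is then $1+\Gamma_{ab}\langle\bar h\rangle+(\Gamma_c-\Gamma_{ab})\bar h$. Solving for $\bar h$ and averaging over $\phi$, we obtain

$$\epsilon_0(\vec q,\omega)=1+F\left[1+\frac{i\omega}{J^{-1}-\Gamma_{ab}}\right],$$

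$$J=\left\langle\frac{1}{\sqrt{(\Gamma_c-i\omega+i\vec v_\phi\cdot\vec q_\parallel)^2+b_\phi^2}-\Gamma_c+\Gamma_{ab}}\right\rangle_\phi .\tag{10}$$

Like the undamped CLEG formula, this requires one angular integral. Without damping it reproduces that formula, with $2tl_cq_\perp$ replaced by the lattice-periodic $b$. For $\Gamma_c=\Gamma_{ab}$ it has Mermin's form.

The proposal of Ref. [2] follows at small $q$. The identity $A1=\Omega+iX$ gives $p=\langle XA^{-1}X\rangle/\Omega$, and likewise for $p_0$. The two terms of $X$ are eigenfunctions of the averaged collision operator, with eigenvalues $\Gamma_{ab}$ and $\Gamma_c$. Hence

$$p_0=-\frac{\langle(\vec v\cdot\vec q_\parallel)^2\rangle}{\omega(\omega+i\Gamma_{ab})}-\frac{\langle b^2\rangle/2}{\omega(\omega+i\Gamma_c)}+O(q^4).\tag{11}$$

For a large and constant $\Gamma_c$ the second term is a frequency-independent $c$-axis conductivity. The two contributions are additive only at this order. At fixed $q$, Eq. (11) diverges as $\omega\to0$, whereas Eq. (10) tends to the Thomas–Fermi value $1+F$. At frequencies above the boson cutoff, $p_0\to-\langle X^2\rangle/\omega^2$, so the $f$-sum rule holds with the bare plasma frequencies.

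We now bound the error made for inelastic scattering. Suppose that each $\mathrm{Re}\,k_\alpha$ is a positive semidefinite kernel, and define

$$\delta=\max_\alpha\frac{2}{\mathrm{Re}\,M_\alpha}\left\langle\frac{|z_\alpha-M_\alpha|^2}{\mathrm{Re}\,z_\alpha}\right\rangle_u .\tag{12}$$

This number depends only on the frequency, the temperature and the shapes of the boson spectra. We shall prove that, for all $\vec q$, all $t_\phi$ and all couplings $g_\alpha(\phi,\phi')$,

$$|p-p_0|\le\delta\,p_0(1-p_0)\quad(\Omega=2\pi Tm),\qquad\quad |p-p_0|\le\delta\,\mathrm{Im}\,p_0\quad(\omega\ \text{real}).\tag{13}$$

For $\delta<1$ the second inequality controls the loss function at each frequency, including the top of a plasmon peak:

$$1-\delta\le\frac{\mathrm{Im}(-1/\epsilon)}{\mathrm{Im}(-1/\epsilon_0)}\le\frac1{1-\delta}.\tag{14}$$

The proof is a Galerkin error estimate, in which the dissipation serves as the norm. For a function $\chi(x,u)$ let

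$$D(\chi)=\mathrm{Re}\langle\chi^*L\chi\rangle=\frac12\sum_\alpha\big\langle g_\alpha\,\mathrm{Re}\,k_\alpha\,|\chi(x,u)-\chi(x',u')|^2\big\rangle .$$

By construction $Ah_0=1+r$, where

$$r=\sum_\alpha(z_\alpha-M_\alpha)\,\ell_\alpha h_0$$

has zero average over $u$. The error $\eta=h-h_0$ satisfies $A\eta=-r$. Since $A$ is symmetric and $\langle h_0r\rangle=0$, we have $\langle\eta\rangle=\langle(Ah_0-r)\eta\rangle=-\langle r\eta\rangle$. Thus

$$p-p_0=\Omega\langle r\eta\rangle.\tag{15}$$

To estimate the right side, fix $x,x'$ and put $\chi_\pm(u)=\frac12[\chi(x,u)\pm\chi(x',u)]$. Then

$$\chi(x,u)-\chi(x',u')=[\chi_+(u)-\chi_+(u')]+[\chi_-(u)+\chi_-(u')].$$

The first bracket is odd under $u\leftrightarrow u'$ and the second is even, so their cross term drops out of $D$. Discarding the first bracket and using positive semidefiniteness,

$$\big\langle\mathrm{Re}\,k\,|\chi(x,u)-\chi(x',u')|^2\big\rangle_{uu'}\ge\big\langle\mathrm{Re}\,k\,|\chi_-(u)+\chi_-(u')|^2\big\rangle_{uu'}\ge2\langle\mathrm{Re}\,z\,|\chi_-|^2\rangle_u .$$

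It follows that $D(\chi)\ge\sum_\alpha\langle g_\alpha\,\mathrm{Re}\,z_\alpha|\chi_-|^2\rangle$. On the other hand, symmetrizing in $x,x'$ gives

$$\langle r\chi\rangle=\sum_\alpha\big\langle g_\alpha\,[h_0(x)-h_0(x')]\,(z_\alpha-M_\alpha)\chi_-\big\rangle .$$

The Cauchy–Schwarz inequality in $u$ and Eq. (12) yield

$$|\langle(z_\alpha-M_\alpha)\chi_-\rangle_u|^2\le\tfrac12\delta\,\mathrm{Re}\,M_\alpha\,\langle\mathrm{Re}\,z_\alpha|\chi_-|^2\rangle_u .$$

We apply the same inequality in $(\alpha,x,x')$, with $D(h_0)=\frac12\sum_\alpha\mathrm{Re}\,M_\alpha\langle g_\alpha|h_0(x)-h_0(x')|^2\rangle$, and find

$$|\langle r\chi\rangle|^2\le\delta\,D(h_0)\,D(\chi).\tag{16}$$

Because $\mathrm{Re}\,\Omega\ge0$, we have $D(\eta)\le\mathrm{Re}\langle\eta^*A\eta\rangle\le|\langle r\eta^*\rangle|$. Equation (16) with $\chi=\eta^*$ then gives $D(\eta)\le\delta D(h_0)$. With $\chi=\eta$ it gives, through Eq. (15),

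$$|p-p_0|\le\delta\,|\Omega|\,D(h_0).$$

Finally, multiplying the equation for $h_0$ by $h_0^*$ shows that

$$D(h_0)=\mathrm{Re}\langle h_0\rangle-\mathrm{Re}\,\Omega\,\langle|h_0|^2\rangle .$$

For real $\omega$ this says $\omega D(h_0)=\mathrm{Im}\,p_0$. For real $\Omega$, inversion symmetry makes $\langle h_0\rangle$ real, and $\langle|h_0|^2\rangle\ge\langle h_0\rangle^2$ gives $\Omega D(h_0)\le p_0(1-p_0)$. This proves Eq. (13).

For Eq. (14), follow the segment $\epsilon_\tau=\epsilon_0+\tau(\epsilon-\epsilon_0)$ with $0\le\tau\le1$. Along it

$$|d\ln\mathrm{Im}(-1/\epsilon_\tau)|\le\frac{|d\epsilon_\tau|}{\mathrm{Im}\,\epsilon_\tau}\le\frac{\delta\,d\tau}{1-\delta\tau},$$

and the integral of the last expression is $-\ln(1-\delta)$.

It remains to check the positivity assumption and to evaluate $\delta$. We consider three cases.

(1) *Any boson spectrum, at Matsubara frequencies.* The kernel is positive semidefinite, because each Lorentzian in Eq. (2) is the Fourier transform of a positive function. Since $z$ is real,

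$$1+\delta/2=\langle z\rangle\langle1/z\rangle .$$

The sequence $\lambda(2\pi Tn)$, $0\le n<m$, is non-increasing. It is therefore a positive combination of steps, each equal to 1 for $n\le c$ and 0 beyond. The arithmetic mean of $z$ is additive and its harmonic mean is superadditive. It is thus enough to bound $\langle z\rangle\langle1/z\rangle$ for a single step, for which, up to a factor,

$$z_j=1+\min(j-1,c)+\min(m-j,c),\qquad j=1,\dots,m .$$

This sequence rises by unit steps from both ends to a plateau $N=c+1+a$, where $a=\min(c,m-1-c)$. In particular $N\ge2a+1$. The numbers $y_j=1-z_j/N$ take each of the values $1/N,\dots,a/N$ twice, and vanish otherwise.

For $0\le y\le\frac12$ we have $1/(1-y)\le1+y+y^2+2y^3$. With $\mu=\langle y\rangle$, summation of the powers gives $\langle N/z\rangle\le1+\beta\mu$, where

$$\beta=1+\frac{2a+1}{3N}+\frac{a(a+1)}{N^2}\le\frac{19}{12}.$$

Hence

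$$\langle z\rangle\langle1/z\rangle\le(1-\mu)\Big(1+\frac{19}{12}\mu\Big)\le1+\frac{49}{912},\qquad\text{so}\qquad\delta\le\frac{49}{456}<\frac19 .\tag{17}$$

It follows that $|\epsilon-\epsilon_0|\le(\epsilon_0-1)/9$, however strong the coupling. These values of $\epsilon$ are the ones that enter the screened pairing interaction and the correlation energy.

(2) *The MFL at $T=0$, at real frequencies.* Here $B(y)=1$ for $0<y<\omega_0$, and $u$ is uniform on $(-\omega,0)$. For $\omega<\omega_0$,

$$k=\pi\omega-i\omega\ln\!\left[\frac{\omega_0^2}{(u-u')^2}-1\right].$$

The real part is a positive constant, and so positive semidefinite. With $s=-u/\omega$ and $H=-s\ln s-(1-s)\ln(1-s)$, integration gives

$$-\frac{\mathrm{Im}\,z}{\omega}=\text{const}+2H(s)-\sum_{n\ge1}\Big(\frac\omega{\omega_0}\Big)^{2n}\frac{s^{2n+1}+(1-s)^{2n+1}}{n(2n+1)} .$$

By Eq. (12), $\delta$ is $2/\pi^2$ times the variance of this expression. From $\langle H\rangle=\frac12$ and $\langle H^2\rangle=\frac56-\frac{\pi^2}{18}$ we obtain

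$$\delta=\frac{14}{3\pi^2}-\frac49=0.0284\qquad(\omega\ll\omega_0).\tag{18}$$

The series lies between 0 and $2-2\ln2$, so its standard deviation is at most $1-\ln2$. That of $2H$ is $0.3743$. Adding the two shows that $\delta<0.095$ for all $\omega<\omega_0$.

(3) *The MFL at finite temperature, at real frequencies.* We take $B(y)=\tanh(y/2T)$ and $\omega,T\ll\omega_0$. With $\tau=\tanh[(2u+\omega)/4T]$, Eq. (7) reads

$$\mathrm{Re}\,k=\pi\omega\left[\coth\frac\omega{2T}+\frac{1+2\sum_{n\ge1}(\tau\tau')^n}{\sinh(\omega/2T)}\right],$$

which is positive semidefinite term by term. Let $\Psi$ be the digamma function and $\Lambda=\ln(\omega_0/2\pi T)$. Then $\lambda(\Omega)=2\Lambda-2\Psi(\frac12+|\Omega|/2\pi T)$. The finite sums in Eq. (8) follow from the recurrence for $\Psi$:

$$z=S(u_n+\Omega)+S(-u_n),\qquad S(u)=2u\Big[\Lambda+1-\Psi\Big(1+\frac u{2\pi T}\Big)\Big]+2\pi T,$$

$$M=2\Omega\Big[\Lambda+\frac32-\Psi\Big(\frac12+\frac\Omega{2\pi T}\Big)\Big]+\frac{2\pi^2T^2}{\Omega}\Big[\Psi\Big(\frac12+\frac\Omega{2\pi T}\Big)-\Psi\Big(\frac12\Big)\Big].\tag{19}$$

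Setting $\Omega=-i\omega$ and $u_n=-iu$ gives the real-frequency functions. Together with Eq. (10) they make the dielectric function fully explicit.

The cutoff cancels in Eq. (12), so $\delta$ is a finite function of $\omega/T$ alone. For $\omega\gg T$ it tends to Eq. (18). For $\omega\ll T$ we have $z\propto y\coth y$, with $y=u/2T$ and weight $\frac12\mathrm{sech}^2y$. The integrals $\langle y\coth y\rangle=\pi^2/8$ and $\langle y^{-1}\tanh y\rangle=7\zeta(3)/\pi^2$ give

$$\delta=\tfrac74\zeta(3)-2=0.104\qquad(\omega\ll T).\tag{20}$$

We have not evaluated the integral (12) numerically between these limits.

At $\omega\ll T$ the bound cannot be improved by more than a factor of two. For one isotropic boson and $q\to0$, the identity above Eq. (11) gives $p=\langle X^2\rangle\langle(\Omega+gz)^{-1}\rangle/\Omega$. As $\omega\to0$, therefore, $|p-p_0|/\mathrm{Im}\,p_0\to\delta/2$.

Let us finally consider the plasmons. We take a circular Fermi line, constant $t$, and impurity rates $\gamma_{ab}$ and $\gamma_c$, so that Eq. (10) is exact. It becomes elementary in two cases, in both of which

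$$\epsilon=1+F\left[1-\frac{\Omega}{\sqrt{(\Omega+\gamma+W)^2+X_0^2}-\gamma}\right].\tag{21}$$

The first case is $q_\parallel=0$, with $\gamma=\gamma_c$, $W=0$ and $X_0=b$. The second is the incoherent limit $\gamma_c\to\infty$ at fixed $W=b^2/2\gamma_c$, with $\gamma=\gamma_{ab}$ and $X_0=v_Fq_\parallel$.

Put $\kappa=F/(1+F)$, $C=\Omega+\gamma+W$ and $C'=\gamma+\kappa\Omega$. The condition $\epsilon=0$ is $(C^2+X_0^2)^{1/2}=C'$. Its square factorizes:

$$(\omega+i\gamma_1)(\omega+i\gamma_2)=\frac{X_0^2}{1-\kappa^2},\qquad \gamma_1=\frac W{1-\kappa},\quad\gamma_2=\frac{2\gamma+W}{1+\kappa}.\tag{22}$$

With the cut drawn straight between the branch points, a root is a true zero of $\epsilon$ if $\mathrm{Re}(C'/C)>0$, that is, if $|C+C'|>|C-C'|$. A root with $\mathrm{Re}\,\omega\ne0$ has $|\omega+i\gamma_1|=|\omega+i\gamma_2|$. For such a root $|C+C'|/|C-C'|=(1+\kappa)/(1-\kappa)>1$. An oscillating plasmon therefore exists if and only if

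$$4X_0^2>(1-\kappa^2)(\gamma_1-\gamma_2)^2 .$$

At $q_\parallel=0$, the product $Fb^2/2=8\pi e^2\nu l_ct^2/\epsilon_\infty\equiv\omega_\perp^2$ is the square of the screened $c$-axis plasma frequency. The criterion becomes

$$\gamma_c^2<4\omega_\perp^2+16t^2\sin^2(q_\perp l_c/2).\tag{23}$$

This extends the optical criterion of Ref. [2] to the whole zone. If $\gamma_c^2>4\omega_\perp^2+16t^2$, there is no gapped plasmon at any $q_\perp$, although the hopping is finite. A gap in the X-ray spectra [4] can therefore be read as a measure of $t$ only if the $c$-axis damping is also known.

In the incoherent limit, take $F\gg1$ and $q_\parallel l_c\ll|\sin(q_\perp l_c/2)|$. Then $\gamma_1\simeq\omega_\perp^2/\gamma_c=4\pi\sigma_c/\epsilon_\infty$ and $\gamma_2\simeq\gamma_{ab}$. The acoustic plasmon has a threshold wavevector in place of a gap:

$$q_\parallel>\frac{|4\pi\sigma_c/\epsilon_\infty-\gamma_{ab}|}{v_F\sqrt{2F}} .\tag{24}$$

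The two losses add in the decay rate $(\gamma_1+\gamma_2)/2$, but subtract in the threshold. When they are equal the mode stays linear down to $q_\parallel=0$, as in Heaviside's distortionless transmission line.

These results concern the model stated above. It omits boson drag, momenta comparable with $k_F$, and scattering correlated between layers. The largest $c$-axis rates inferred for the cuprates are not small compared with the Fermi energy, and there Eq. (10) is an extrapolation. We claim no real-frequency bound for spectra whose $\mathrm{Re}\,k$ fails to be positive semidefinite.

**Conclusions**

We derived the dielectric function of the coupled layered electron gas with independent in-plane and out-of-plane damping, to all orders in the hopping and at all $q_\perp$. The phenomenological formula of van der Marel and Kim is its long-wavelength limit. For impurity scattering the result solves the ladder equation exactly, and it gives explicit criteria for the overdamping of the plasmons. For many-body damping its error is bounded uniformly in wavevector and coupling strength. The bound is $1/9$ at Matsubara frequencies for any boson spectrum, and 3% in the loss function of a marginal Fermi liquid at $T\ll\omega\ll\omega_0$.
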